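\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ob}{ob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{\downarrow}

\title{Minimal Initial Functors Over Finite Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

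\begin{document}

\begin{abstract}
Dey and Lesnick call an initial functor $C\to D$ \emph{minimal} if $C$ has both the fewest objects and the fewest morphisms possible. They classified such functors when $D$ is a poset and asked for an extension to arbitrary finite categories. We answer this question. For every finite $D$, we determine the sets of objects on which an initial functor can be supported, and we classify the finite categories that occur as sources of minimal initial functors. For well-founded categories in which all endomorphisms are invertible, we give a formula for the least number of morphisms, a necessary and sufficient condition for a minimal initial functor to exist, and a description of all those with finite source. This contains the theorem for posets, and shows, for example, that a finite group admits a minimal initial functor exactly when its order is at most $4$. For general finite categories there is no efficiently verifiable criterion unless $\mathrm{NP}=\mathrm{coNP}$: we prove that existence is $\Theta_2^p$-complete. The least numbers of objects and morphisms can each be approximated within a logarithmic factor in polynomial time, which is optimal up to a constant unless $\mathrm P=\mathrm{NP}$.
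\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The limit of a diagram of vector spaces indexed by a finite category $D$ is the solution space of a linear system, with a block of unknowns for each object and a block of equations for each morphism. Precomposing the diagram with an initial functor $F\colon C\to D$ leaves the limit unchanged \cite[Section IX.3]{ML}, so one would like $C$ to be small. Write $\nu(D)$ for the least possible number of objects of $C$, and $\mu(D)$ for the least possible number of morphisms.

Dey and Lesnick \cite{DL} call $F$ \emph{minimal} if it attains both numbers. Their structure theorem \cite[Theorem 3.5]{DL} says that every well-founded poset has a minimal initial functor, namely the inclusion of an explicit subposet called an \emph{initial scaffold}. When the scaffolds are finite, there are no other minimal initial functors, up to isomorphism. In \cite[Section 9]{DL} they ask for an extension to arbitrary finite categories.

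Such an extension has to deal with automorphisms and with idempotents, and the two behave very differently. Automorphisms can prevent a minimal initial functor from existing, but in a way that can be described exactly. Idempotents make the problem computationally hard, although much of the structure survives. Our results are the following; Section~\ref{Sec:Main} contains the full statements.

\begin{enumerate}
\item For any finite category $D$, we single out the \emph{critical} idempotents by a connectivity test. Theorem~\ref{Thm:Objects} says that a set $A$ of objects is the object image of an initial functor if and only if every critical idempotent factors through an object of $A$. This determines $\nu(D)$.

\item Theorem~\ref{Thm:Sources} classifies the finite categories that are sources of minimal initial functors, with no hypothesis on the target. Like the scaffolds of posets, they have two levels. Unlike them, they may carry endomorphism monoids on the lower level, and these come from an explicit list.

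\item Theorem~\ref{Thm:EI} extends the whole structure theorem to well-founded \emph{EI-categories}, those in which every endomorphism is invertible. It computes $\mu(D)$ and characterizes the existence of a minimal initial functor by one inequality for each minimal object. It also identifies the minimal initial functors with finite source as the inclusions of suitably defined scaffolds. For posets each inequality reads $1\le 3$, and we recover \cite[Theorem 3.5]{DL}.

\item Theorem~\ref{Thm:Complexity} shows that (3) has no efficiently verifiable analogue for all finite categories, unless $\mathrm{NP}=\mathrm{coNP}$. Deciding whether a minimal initial functor exists is $\Theta_2^p$-complete, and recognizing one is coNP-complete. With $N=|\hom D|$, the best polynomial-time approximation factor for $\nu(D)$ and for $\mu(D)$ is $\Theta(\log N)$, unless $\mathrm P=\mathrm{NP}$.
\end{enumerate}

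All of the results dualize to final functors and colimits.

\subsection*{Related Work}
Carcac\'ia-Campos \cite{CC} extends initial scaffolds to well-founded acyclic categories, replacing open downsets by punctured comma categories, and proves that they are initial. We use the same comma categories in Theorem~\ref{Thm:EI}. Acyclic categories are the skeletal EI-categories with trivial automorphism groups, so the phenomena studied here do not arise for them.

Br\"ustle, Desrochers, and Leblanc study full initial subcategories, first for posets \cite{BDL1} and then in general \cite{BDL2}. They characterize these subcategories as the supports of free presentations of the constant functor. They deduce that a least one exists when the linearized endomorphism rings are local and there is a minimal presentation, and they also treat free categories on finite quivers. Locality excludes non-identity idempotents, and \cite{BDL2} gives examples with no least full initial subcategory. Theorem~\ref{Thm:Objects} describes all full initial subcategories of every finite category combinatorially. The notion of minimality in \cite{BDL1,BDL2} does not count morphisms.

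Several of our tools are classical. Replacing endomorphisms by parallel arrows, as in Lemma~\ref{Lem:Doubling}, is the standard way to turn a finitely generated limit into a finite one; see Par\'e \cite{Pare}. The proof of Lemma~\ref{Lem:Removal} is modelled on Nakayama's lemma, and our approximation algorithm is an instance of the greedy method for submodular cover \cite{Wolsey}.

\subsection*{Organization}
Section~\ref{Sec:Prelim} fixes notation and collects elementary lemmas. Section~\ref{Sec:Main} gives the definitions and theorems, with examples. Sections~\ref{Sec:Objects}, \ref{Sec:Sources}, and \ref{Sec:EI} prove the three structural theorems, and Section~\ref{Sec:Complexity} proves the results on computation. Section~\ref{Sec:Future} records what remains open.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Categories and Initial Functors}
All categories are small. We write $\Ob C$ and $\hom C$ for the sets of objects and of morphisms of $C$, identities included, and call $C$ \emph{finite} if $\hom C$ is finite. Connected categories and graphs are non-empty, and $\pi_0$ denotes the set of components. An \emph{embedding} is a functor that is injective on objects and on morphisms.

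Write $c\le c'$ if $C(c,c')\neq\emptyset$. This is a preorder. A \emph{basic set} of a finite category consists of one object from each minimal equivalence class. Every object receives a morphism from the basic set, and there are no morphisms between distinct members of it.

Let $F\colon C\to D$ be a functor. An object $c$ \emph{lies over} $d$ if $Fc=d$. The comma category $(F\dn d)$ has as objects the pairs $(c,\gamma)$ with $\gamma\colon Fc\to d$. It has a morphism
\[(c,\gamma\circ F\kappa)\to(c',\gamma)\]
for each $\kappa\colon c\to c'$ and $\gamma\colon Fc'\to d$. The functor $F$ is \emph{initial} if every $(F\dn d)$ is connected. For the inclusion of a subcategory $A$ we write $(A\dn d)$, and call $A$ initial if the inclusion is. Equivalences are initial, and so are composites of initial functors.

\begin{definition}[\cite{DL}]
Let $\nu(D)$ and $\mu(D)$ be the least values of the cardinals $|\Ob C|$ and $|\hom C|$ over all initial functors $C\to D$. An initial functor $C\to D$ is \emph{minimal} if $|\Ob C|=\nu(D)$ and $|\hom C|=\mu(D)$.
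\end{definition}

\begin{lemma}\label{Lem:Basic}\mbox{}
\begin{itemize}
\item[(i)] Let $F\colon C\to D$ be initial and let $B\subseteq D$ be a subcategory containing its image. If $B$ is full, or if $\Ob B=F(\Ob C)$, then $B$ is initial.
\item[(ii)] If $A\subseteq D$ is full and $d$ is a retract of an object of $A$, then $(A\dn d)$ is connected.
\item[(iii)] A minimal initial functor with finite source is an embedding.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), consider the induced functor $(F\dn d)\to(B\dn d)$. If $\Ob B=F(\Ob C)$, it is surjective on objects. If $B$ is full, each $(b,\gamma)$ receives a morphism from $(Fc,\gamma\alpha)$, where $(c,\alpha)$ is any object of $(F\dn b)$. In both cases $(B\dn d)$ is connected.

For (ii), let $\iota\colon d\to a$ and $\rho\colon a\to d$ satisfy $\rho\iota=1$. Each object $(a',\gamma)$ maps to $(a,\rho)$ via $\iota\gamma$.

For (iii), which is also noted in \cite{BDL2}, the full subcategory on $F(\Ob C)$ is initial by (i), so $F$ is injective on objects. Its image is then a subcategory, which is initial by (i). Hence $F$ is injective on morphisms.
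\end{proof}

\subsection{Idempotents and Finite Monoids}\label{Sec:Monoids}
The \emph{idempotent completion} $\bar D$ of $D$ has as objects the idempotent endomorphisms of $D$, and as morphisms $e\to e'$ the morphisms $f$ of $D$ with $e'fe=f$. All idempotents of $\bar D$ split. We regard $D$ as the full subcategory on the identities. An idempotent $e$ is a retract of $d\in\Ob D$ in $\bar D$ if and only if the morphism $e$ factors through $d$. In particular, $D$ is initial in $\bar D$ by Lemma~\ref{Lem:Basic}\,(ii).

We view monoids as categories with one object $*$. In a finite monoid, one-sided inverses are two-sided, a product with a non-unit factor is a non-unit, and every element has an idempotent power. The \emph{rank} of a group or of a finite monoid is the least size of a generating set.

For a non-empty finite set $R$ and a finite group $H$, give $R\times H$ the product
\[(r,h)(r',h')=(r,hh').\]
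Every non-empty finite semigroup $S$ such that $Su=S$ for all $u\in S$ has this form \cite[Theorem 1.27, dualized]{CP}. Let $(R\times H)^1$ be the monoid obtained by adjoining a new identity. A subset of $R\times H$ generates this monoid if and only if its first coordinates exhaust $R$ and its second coordinates generate $H$. Thus
\begin{equation}\label{Eq:Rank}
\rank\,(R\times H)^1=\max(|R|,\rank H).
\end{equation}

\subsection{Connecting Sets}
\begin{definition}
Let $G$ be a group and $L$ a left $G$-set. A non-empty subset $T\subseteq L$ is \emph{connecting} if the total relation is the only $G$-invariant equivalence relation on $L$ that has $T$ inside one class.
\end{definition}

\begin{lemma}\label{Lem:Connecting}
Let $L$ be a non-empty $G$-set.
\begin{itemize}
\item[(i)] A connecting set meets every orbit.
\item[(ii)] Let $T_0$ be a set of orbit representatives, and let $g_j\in G$ and $y_j\in T_0$ for $j\in J$. Then $T=T_0\cup\{g_jy_j\mid j\in J\}$ is connecting if and only if the $g_j$ and the stabilizers of the points of $T_0$ generate $G$. In particular, this does not depend on the $y_j$.
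\end{itemize}
\end{lemma}

\begin{proof}
For (i), if $T$ misses an orbit $O$, use the partition $\{O,L\setminus O\}$. For (ii), let $H$ be the subgroup generated. A class of an invariant relation that contains $T$ is stabilized by $H$, so it is all of $L$ if $H=G$. Conversely, $gy\mapsto gH$, for $y\in T_0$, is a well-defined equivariant surjection $L\to G/H$ that is constant on $T$. If $T$ is connecting, this map is constant, so $H=G$.
\end{proof}

\begin{lemma}\label{Lem:Graph}
Let $G$ act on a connected graph with vertex set $L\sqcup V$, where $V$ is a union of $v<\infty$ free orbits. Suppose that every edge is a translate of one of $a<\infty$ given edges.
\begin{itemize}
\item[(i)] If $L\ne\emptyset$, then $L$ has a connecting set of size at most $a-v+1$.
\item[(ii)] If $L=\emptyset$, then $\rank G\le a-v+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $v>0$, one of the given edges joins some $x\in V$ to some $y\in L$. Collapse $gx$ onto $gy$ for all $g$, which is possible because the orbit of $x$ is free. Then delete the translates of this edge, which have become loops. This lowers $a$ and $v$ by one, so we may assume $v=0$.

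Start with a one-point set $T$. While some unused given edge has a translate with an end in $T$, add the other end of that translate to $T$ and mark the edge as used. When this stops, used edges have both ends in $GT$ and unused edges have neither. By connectedness $GT=L$, so all edges are used. Hence $|T|\le a+1$, and an invariant relation with $T$ in one class identifies the ends of every edge. Thus $T$ is connecting.

(ii) Apply (i) with one free orbit in the role of $L$. It has a connecting set of size at most $a-v+2$, and Lemma~\ref{Lem:Connecting}\,(ii) yields at most $a-v+1$ generators of $G$.
\end{proof}

\section{Main Definitions and Results}\label{Sec:Main}

\subsection{Objects of Initial Functors}

\begin{definition}
Let $e$ be an idempotent of a finite category $D$. Let $\bar D^e\subseteq\bar D$ be the full subcategory on the objects that do not have $e$ as a retract. We call $e$ \emph{critical} if $(\bar D^e\dn e)$ is empty or has more than one component.
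\end{definition}

For a poset $Q$, the critical idempotents are the identities of the elements whose open downset is not connected. These elements form the set $I_Q$ of \cite{DL}.

\begin{restatable}[Objects of Initial Functors]{theorem}{ThmObjects}\label{Thm:Objects}
For a finite category $D$ and $A\subseteq\Ob D$, the following are equivalent:
\begin{itemize}
\item[(a)] $A=F(\Ob C)$ for some initial functor $F\colon C\to D$;
\item[(b)] the full subcategory on $A$ is initial;
\item[(c)] every critical idempotent factors through an object of $A$.
\end{itemize}
Hence $\nu(D)$ is the least size of a set satisfying \textup{(c)}.
\end{restatable}

\begin{example}\label{Ex:Sets}
Let $D$ consist of the sets $\{1,\dots,k\}$, for $1\le k\le n$, and all maps between them, where $n\ge2$. The critical idempotents are those whose image has one or two points. So any single set with at least two elements spans an initial full subcategory.
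\end{example}

\subsection{Sources of Minimal Initial Functors}

\begin{definition}\label{Def:Abstract}
An \emph{abstract scaffold} is a finite category $C$ whose objects can be partitioned into \emph{bases} and \emph{tops} so that the following hold.
\begin{itemize}
\item[(S1)] Every non-identity morphism is an endomorphism of a base or goes from a base to a top.
\item[(S2)] For each base $b$, the monoid $\End(b)$ is a group or has the form $(R\times H)^1$, and it acts by permutations on $C(b,t)$ for each top $t$. We call the orbits \emph{bundles}.
\item[(S3)] Each top is the target of at least two bundles.
\item[(S4)] For each base $b$, with $Z$ ranging over the bundles with source $b$,
\[|\End(b)|+\sum_Z(|Z|-1)\le\rank\End(b)+3.\]
\end{itemize}
\end{definition}

\begin{restatable}[Sources of Minimal Initial Functors]{theorem}{ThmSources}\label{Thm:Sources}
For a finite category $C$, the following are equivalent:
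\begin{itemize}
\item[(a)] $C$ is an abstract scaffold;
\item[(b)] the identity of $C$ is a minimal initial functor;
\item[(c)] there is an initial functor $C\to D$ to some category $D$ with $|\hom C|=\mu(D)$.
\end{itemize}
\end{restatable}

With Lemma~\ref{Lem:Basic}\,(iii), the two theorems give the following.

\begin{corollary}
Every minimal initial functor into a finite category is an embedding. Its image is an abstract scaffold, whose objects form a smallest set through which all critical idempotents factor. Every abstract scaffold arises in this way.
\end{corollary}

\begin{remark}
By (S4) and \eqref{Eq:Rank}, the monoids that occur at bases are the groups of order at most $4$ and the following monoids $(R\times H)^1$: those with $H$ trivial; those with $|H|=2$ and $|R|\le2$; and those with $|R|=1$ and $H=\Z/3$ or $(\Z/2)^2$. In Example~\ref{Ex:Sets}, the identity and the two constant maps of $\{1,2\}$ form an initial subcategory of the first kind.
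\end{remark}

\subsection{Structure of Minimal Initial Functors over EI-Categories}
We take EI-categories to be skeletal, which does not affect $\nu$, $\mu$, or the existence of a minimal initial functor. Then $\le$ is a partial order on objects. In this subsection $D$ is an EI-category that is \emph{well-founded}, meaning that this order is. Neither $D$ nor the groups $G_d=\End(d)$ need be finite.

Let $D_{<d}$ be the full subcategory on the objects strictly below $d$, and put
\[L_d=\pi_0(D_{<d}\dn d).\]
A morphism $f\colon c\to d$ with $c<d$ has a \emph{class} $[f]\in L_d$, which is unchanged by precomposition. The group $G_d$ acts by $g[f]=[gf]$. The set $M_D$ of minima consists of the $d$ with $L_d=\emptyset$. Following \cite{DL}, call $d$ \emph{essential} if $|L_d|\ge2$, let $E_D$ be the set of essential objects, and put $I_D=M_D\cup E_D$. For $d\notin M_D$, let $\tau_d$ be the least size of a connecting subset of $L_d$.

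\begin{definition}\label{Def:Scaffold}
A \emph{frame} of $D$ is a subcategory with object set $I_D$ whose morphisms are
\begin{itemize}
\item all elements of $G_m$ for $m\in M_D$, and the identity of each $d\in E_D$;
\item for each $d\in E_D$ and each $x$ in a chosen connecting set $T_d\subseteq L_d$, the elements of one set $fG_m$, where $m\in M_D$ and $f\colon m\to d$ has class $x$.
\end{itemize}
An \emph{initial scaffold} is a frame in which, for each $d\in E_D$, the number of morphisms with target $d$ is as small as possible.
\end{definition}

We say that $D$ has \emph{finite type} if $I_D$ is finite, $G_m$ is finitely generated for all $m\in M_D$, and $\tau_d$ is finite for all $d\in E_D$.

\begin{definition}
Suppose that $D$ has finite type. To each $d\in E_D$ we attach $\tau_d$ \emph{slots}, each with a set of \emph{admissible} morphisms.
\begin{itemize}
\item Each orbit $O\subseteq L_d$ is a slot. A morphism from a minimum to $d$ is admissible for it if its class lies in $O$.
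\item The remaining slots are \emph{free}. Every morphism from a minimum to $d$ is admissible for them.
\end{itemize}
The \emph{waste} $w(\sigma)\in\N\cup\{\infty\}$ of a slot $\sigma$ is the least value of $|fG_m|-1$ over its admissible morphisms $f\colon m\to d$. A minimum \emph{serves} $\sigma$ if it is the source of an admissible morphism, and a set $S\subseteq M_D$ serves $\sigma$ if one of its members does. Put
\[\Phi(S)=\sum_{m\in S}(\rank G_m+3)+\sum_{m\in M_D\setminus S}|G_m|+\sum_{\sigma\text{ not served by }S}w(\sigma)\ \in\ \N\cup\{\infty\}.\]
\end{definition}

\begin{restatable}[Structure Theorem for EI-Categories]{theorem}{ThmEI}\label{Thm:EI}
Let $D$ be a well-founded EI-category.
\begin{itemize}
\item[(i)] Initial scaffolds exist and are initial, and $\nu(D)=|I_D|$.
\item[(ii)] If $D$ does not have finite type, then $\mu(D)$ is infinite and the inclusion of any initial scaffold is a minimal initial functor.
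\item[(iii)] If $D$ has finite type, then
\[\mu(D)=\sum_{d\in E_D}(1+\tau_d)+\min_{S\subseteq M_D}\Phi(S)<\infty.\]
\item[(iv)] If $D$ has finite type, then it has a minimal initial functor if and only if every minimum $m$ satisfies
\[|G_m|+\sum_{\sigma\textup{ served by }m}w(\sigma)\le\rank G_m+3.\]
In that case, the minimal initial functors are exactly the embeddings whose image is an initial scaffold.
\end{itemize}
\end{restatable}

For a poset, the only connecting subset of $L_d$ is $L_d$ itself. So Definition~\ref{Def:Scaffold} gives the initial scaffolds of \cite{DL}, and the next corollary contains \cite[Theorem 3.5]{DL}. It is immediate, since all wastes vanish.

\begin{corollary}
Let $D$ be a well-founded EI-category whose minima have trivial automorphism groups; the other groups may be arbitrary. Then the inclusion of any initial scaffold is a minimal initial functor. If the scaffolds are finite, there are no others, up to isomorphism.
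\end{corollary}

\begin{example}\mbox{}
\begin{itemize}
\item[(i)] A finitely generated group $G$ has $\mu(G)=\min(|G|,\rank G+3)$, and has a minimal initial functor if and only if $|G|\le4$. For $\Z/5$, a source with one object needs five morphisms, while a pair of parallel arrows has only four.
\item[(ii)] Let $D$ have two objects $m<d$, with $G_m=\Z/2$, with $G_d$ trivial, and with $D(m,d)$ a union of $k\ge2$ free orbits. There are $k$ slots of waste $1$, so a minimal initial functor exists only for $k=2$.
\item[(iii)] Now let $G_m$ be trivial, and let $G_d=S_3$ act in the natural way on $D(m,d)=\{1,2,3\}\sqcup\{1',2',3'\}$. There are six initial scaffolds, given by the pairs of morphisms $\{i,j'\}$ with $i\ne j$. The pairs $\{i,i'\}$ do not give initial subcategories.
\end{itemize}
\end{example}

\subsection{Computing Minimal Initial Functors}
Here a finite category $D$ is given by its composition table, and $N=|\hom D|\ge2$.

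\begin{corollary}\label{Cor:Algorithm}
Let $D$ be a finite EI-category whose automorphism groups have order at most $g$. In time $N^{O(1+\log g)}$, one can compute an initial scaffold and decide whether $D$ has a minimal initial functor.
\end{corollary}

The class $\Theta_2^p$ consists of the problems decidable in polynomial time with one round of parallel queries to an NP oracle. A $\Theta_2^p$-complete problem lies in neither NP nor coNP, unless these two classes coincide.

\begin{restatable}{theorem}{ThmComplexity}\label{Thm:Complexity}
For finite categories $D$, the following hold.
\begin{itemize}
\item[(i)] Deciding whether $D$ has a minimal initial functor is $\Theta_2^p$-complete.
\item[(ii)] Deciding whether the inclusion of a given subcategory is a minimal initial functor is coNP-complete.
\item[(iii)] For some $\varepsilon>0$, it is NP-hard to approximate either $\nu(D)$ or $\mu(D)$ within a factor $\varepsilon\log N$.
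\item[(iv)] In polynomial time one can find an initial functor whose source has $O(\nu(D)\log N)$ objects, and one whose source has $O(\mu(D)\log N)$ morphisms.
\end{itemize}
The hardness statements hold even if every endomorphism of $D$ is idempotent.
\end{restatable}

For an EI-category of finite type, the proof of Theorem~\ref{Thm:EI} gives an initial functor with $\mu(D)$ morphisms and at most $2\nu(D)$ objects. In general the two minima cannot be attained together even approximately.

\begin{proposition}\label{Prop:Tradeoff}
For every integer $k\ge1$ there is a finite category $D$ such that each initial functor $C\to D$ has $|\Ob C|>k\nu(D)$ or $|\hom C|>k\mu(D)$.
\end{proposition}

\section{Proof of the Theorem on Objects}\label{Sec:Objects}

Let $E$ be a skeleton of $\bar D$. For $x\in\Ob E$, let $E^x$ be the full subcategory on the objects that do not have $x$ as a retract. Thus $x$ is critical if and only if $(E^x\dn x)$ is not connected. Since the endomorphism monoids are finite, objects that are retracts of each other are isomorphic. So ``is a retract of'' is a partial order on $\Ob E$. The main step is to remove one non-critical object.

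\begin{lemma}\label{Lem:Removal}
Let $B\subseteq E$ be full, initial, and closed under retracts. Let $x\in\Ob B$ be non-critical and not a retract of any other object of $B$. Then the full subcategory $B'=B\setminus\{x\}$ is initial.
\end{lemma}

\begin{proof}
Define $Y\colon E\to\mathbf{Set}$ by $Y(y)=\pi_0(B'\dn y)$. For $b\in\Ob B'$, the set $Y(b)$ is a point. It suffices to prove that $Y(x)$ is a point, for then $B'$ is initial in $B$, and hence in $E$. Let $J$ be the set of non-units of $\End(x)$, and put $n=|J|+1$. We need two facts.
\begin{enumerate}
\item Every composite $x\to y\to x$ with $y\in\Ob E^x$ lies in $J$.
\item Every product of $n$ elements of $J$ factors through an object of $B'$.
\end{enumerate}
Fact (1) holds because $x$ is not a retract of $y$. For (2), two of the $n$ non-empty prefixes of the product are equal, so some prefix $p$ satisfies $p=pu$ with $u\in J$. Then $p=pe$ for an idempotent power $e\ne1$ of $u$. This idempotent splits through a proper retract of $x$, which lies in $B'$.

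The set $Y(x)$ is non-empty. Indeed, there is a morphism $y\to x$ with $y$ in $E^x$, since $x$ is not critical, and a morphism $b\to y$ with $b$ in $B$, since $B$ is initial. Either $b$ is in $B'$, or $J\ne\emptyset$ by (1) and then (2) provides a morphism from $B'$ to $x$.

Call a morphism $f$ \emph{flat} if $Y(f)$ is a constant map. We claim that if $q\in\End(x)$ and $qu$ is flat for all $u\in J$, then $q$ is flat. Take $(y,\gamma)$ in $(E^x\dn x)$ and $(b,\alpha)$ in $(B\dn y)$. The morphism $q\gamma\alpha$ is flat, because either $Y(b)$ is a point, or $b=x$ and $\gamma\alpha\in J$. As $Y(b)\ne\emptyset$, the map $Y(q\gamma\alpha)$ has a well-defined value in $Y(x)$.

This value is unchanged along morphisms of the connected category $(B\dn y)$, so we may denote it by $\varphi(y,\gamma)$. Given a morphism $\lambda\colon(y,\gamma)\to(y',\gamma')$, we can compute $\varphi(y',\gamma')$ from $(b,\lambda\alpha)$, which gives $\varphi(y',\gamma')=\varphi(y,\gamma)$. Since $(E^x\dn x)$ is connected, $\varphi$ is constant. Now $B'\subseteq E^x$, and for $y$ in $B'$ the choice $(b,\alpha)=(y,1)$ shows that $\varphi(y,\gamma)$ is the image under $Y(q)$ of the component of $(y,\gamma)$. So $q$ is flat, as claimed.

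By (2), all products of $n$ elements of $J$ are flat. By the claim and descending induction, so are all shorter products, including the empty product $1_x$. Therefore $Y(x)$ is a point.
\end{proof}

\ThmObjects*

\begin{proof}
Lemma~\ref{Lem:Basic}\,(i) shows that (a) and (b) are equivalent. Identify $A$ with the full subcategory that it spans. Since $D$ is full and initial in $\bar D$, the subcategory $A$ is initial in $D$ if and only if it is initial in $\bar D$.

Assume (b), and suppose that $e$ factors through no object of $A$. Then $A\subseteq\bar D^e$, so $\bar D^e$ is initial by Lemma~\ref{Lem:Basic}\,(i). Thus $e$ is not critical, which proves (c).

Assume (c). The full subcategory $A^*\subseteq E$ of retracts of objects of $A$ contains every critical object. Starting from $B=E$, repeatedly remove an object of $B\setminus A^*$ that is maximal in the retract order. As $A^*$ is closed under retracts, this object is maximal in $B$. So $B$ stays closed under retracts, and it stays initial by Lemma~\ref{Lem:Removal}. Hence $A^*$ is initial in $E$. Equivalently, the closure of $A$ under retracts is initial in $\bar D$. By Lemma~\ref{Lem:Basic}\,(ii), $A$ is initial in this closure, which proves (b).
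\end{proof}

\section{Proof of the Classification of Sources}\label{Sec:Sources}

We begin with the construction responsible for condition (S4). It trades endomorphisms for one additional object.

\begin{lemma}\label{Lem:Doubling}
Let $C$ be a possibly infinite category satisfying \textup{(S1)}. Let $b$ be a base, and let $u_1,\dots,u_k$ generate $M=\End(b)$ as a monoid or as a group. Suppose that the morphisms from $b$ to the tops form a disjoint union of sets $f_iM$.

Form $C'$ by discarding all non-identity morphisms with source $b$ except the $f_i$, and adjoining a new top $b'$ with $k+1$ morphisms $b\to b'$. Let $F\colon C'\to C$ send $b'$ to $b$, send the new morphisms to $1,u_1,\dots,u_k$, and be the inclusion elsewhere. Then $F$ is initial.
\end{lemma}

\begin{proof}
For $\gamma\colon b\to d$, the objects $(b,\gamma)$ and $(b,\gamma u_j)$ of $(F\dn d)$ all map to $(b',\gamma)$. Hence $(b',\gamma)$ and all $(b,\gamma u)$ with $u\in M$ lie in one component. For $f_i\colon b\to t$ and $\gamma\colon t\to d$, it follows that $(b,\gamma f_iu)$ is connected to $(b,\gamma f_i)$, and so to $(t,\gamma)$. Thus the two ends of each morphism of the connected category $(C\dn d)$ are connected in $(F\dn d)$, and $(F\dn d)$ is connected.
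\end{proof}

When $k=\rank M$, we say that $C'$ is obtained by \emph{doubling} $b$. This replaces the $|M|$ endomorphisms of $b$ by $\rank M+3$ morphisms, and each set $f_iM$ by one morphism. The next lemma gives a matching lower bound.

\begin{lemma}\label{Lem:Monoid}
Let $M$ be a finite group or a monoid $(R\times H)^1$. Let $F\colon C\to M$ be initial, where $C$ is finite with $v$ objects and $a$ non-identity morphisms. Then $a\ge\rank M+v-1$. If $v=1$, then $F$ is surjective on morphisms.
\end{lemma}

\begin{proof}
If $M$ is a group, apply Lemma~\ref{Lem:Graph}\,(ii) to the graph of non-identity morphisms of $(F\dn *)$. For $v=1$, the components of this graph are the cosets of the image of $F$, so $F$ is surjective.

Let $M=(R\times H)^1$, with projection $\pi\colon M\to H$. The functor $(F\dn *)\to(\pi F\dn *)$ is surjective on objects, so $\pi F$ is initial. By the group case, $a\ge\rank H+v-1$, and $\pi F$ is surjective if $v=1$.

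Next, map the objects of $(F\dn *)$ onto $\Ob C\sqcup R$ by $(c,1)\mapsto c$ and $(c,(r,h))\mapsto r$. The ends of a morphism $(c,\gamma\circ F\kappa)\to(c',\gamma)$ have the same image unless $\gamma=1$. We therefore get a connected graph on $v+|R|$ vertices with one edge for each non-identity $\kappa$. So $a\ge|R|+v-1$, and \eqref{Eq:Rank} gives the inequality. Moreover, each $r$ is incident to an edge, so the image of $F$ meets each $\{r\}\times H$. If $v=1$, the image is then a submonoid that generates $M$, by the criterion in Section~\ref{Sec:Monoids}.
\end{proof}

\ThmSources*

\begin{proof}
Clearly (b) implies (c).

Assume (c). Since initial functors compose, no initial functor $C'\to C$ has $|\hom C'|<|\hom C|$. Declare the members of a basic set of $C$ to be the bases, and the other objects to be the tops.

Choose any $u_b\in\End(b)$ for each base $b$. The identities of $C$ and all composites $fu_b$ form a subcategory $C'$. It is initial: given $(c,\gamma)$ in $(C'\dn d)$, choose $\alpha\colon b\to c$ with $b$ a base, and note that $(b,\gamma\alpha u_b)$ maps both to $(c,\gamma)$ and to $(d,1)$. Hence $C'=C$, that is,
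\begin{equation}\label{Eq:Divisible}
\text{every non-identity morphism has the form }fu_b.
\end{equation}
This gives (S1).

Fix a base $b$ and put $M=\End(b)$. As $u_b$ was arbitrary, \eqref{Eq:Divisible} shows that each $u\in M$ acts surjectively, hence bijectively, on $C(b,t)$ for each top $t$. It also shows that $S=M\setminus\{1\}$ is contained in $Mu$. If $M$ is not a group, then $S=Mu$ for every non-unit $u$. So $S$ is the semigroup of non-units, and $S=Mu^2\subseteq Su$ for all $u\in S$. Thus $M\cong(R\times H)^1$, proving (S2).

Each top $t$ is the target of some bundle. If there were only one, the full subcategory omitting $t$ would be initial, because its comma category over $t$ consists of one orbit. This proves (S3). Finally, (S4) says that doubling $b$ does not decrease the number of morphisms. So (a) holds.

Assume (a), and let $F\colon C'\to C$ be initial. For a base $b$, let $C'_b$ be the full subcategory on the objects over $b$. By (S1), only these objects appear in $(F\dn b)$. So $C'_b\to\End(b)$ is initial, and in particular $C'_b$ is non-empty.

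Let $Z\subseteq C(b,t)$ be a bundle. The objects $(c,f)$ of $(F\dn t)$ with $f\in Z$ form a non-empty set, and by (S3) there are other objects. So some morphism of $(F\dn t)$ has exactly one end in this set. By (S1) and (S2), it has the form $(c,F\kappa)\to(c',1_t)$ with $F\kappa\in Z$. Thus the image of $F$ meets every bundle. In particular $F$ is surjective on objects, so $|\Ob C'|\ge|\Ob C|$.

To compare morphisms, we may assume that $C'$ is finite, and we count morphisms by their source. Each top is the source of one morphism of $C$ and has at least one object over it. Let $b$ be a base that is the source of $z$ bundles, and let $v=|\Ob C'_b|$. If $v=1$, then $C'_b\to\End(b)$ is surjective by Lemma~\ref{Lem:Monoid}, so every morphism with source $b$ is in the image of $F$. If $v\ge2$, the same lemma and (S4) show that the number of morphisms of $C'$ with source over $b$ is at least
\[v+(\rank\End(b)+v-1)+z\ \ge\ \rank\End(b)+3+z\ \ge\ |\End(b)|+\sum_Z|Z|.\]
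The right side counts the morphisms of $C$ with source $b$. Hence $|\hom C'|\ge|\hom C|$, and (b) holds.
\end{proof}

\section{Proof of the Structure Theorem for EI-Categories}\label{Sec:EI}

Throughout this section, $D$ is a well-founded EI-category.

\subsection{A Local Test for Initiality}
Given $F\colon C\to D$ and $d\in\Ob D$, define a graph $\Gamma_d$ as follows. Its vertices are the points of $L_d$ and the pairs $(c,g)$ with $c$ over $d$ and $g\in G_d$. Each non-identity $\kappa\colon c_0\to c$ with $c$ over $d$, together with each $g\in G_d$, gives an edge at $(c,g)$. The other end is $(c_0,g\circ F\kappa)$ if $c_0$ lies over $d$, and is $g[F\kappa]\in L_d$ otherwise. The group $G_d$ acts on $\Gamma_d$, freely on the pairs.

\begin{lemma}\label{Lem:Local}\mbox{}
\begin{itemize}
\item[(i)] $F$ is initial if and only if every $\Gamma_d$ is connected.
\item[(ii)] If no object lies over $d$, then $\Gamma_d$ is connected if and only if $d\notin I_D$.
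\item[(iii)] Suppose that $c$ is the only object over $d$. If $d\in M_D$, then $\Gamma_d$ is connected if and only if $F(\End(c))$ generates $G_d$. If $d\notin M_D$, then $\Gamma_d$ is connected if and only if
\[T=\{[F\kappa]\mid\kappa\colon c_0\to c,\ c_0\ne c\}\]
is connecting.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $(F\dn d')$ is connected for all $d'<d$. Let $K\subseteq(F\dn d)$ be the full subcategory on the $(c,\gamma)$ with $Fc<d$. The map $\pi_0K\to L_d$ induced by $(c,\gamma)\mapsto[\gamma]$ is a bijection. Its inverse sends the class of $\gamma\colon d'\to d$ to the component of $(c,\gamma\alpha)$, for any $(c,\alpha)$ in the connected category $(F\dn d')$. So $\Gamma_d$ arises from $(F\dn d)$ by collapsing each component of $K$ to a vertex, and one is connected if and only if the other is. Now (i) follows by well-founded induction.

(ii) Here $\Gamma_d$ is the set $L_d$ with no edges.

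(iii) If $d\in M_D$, the components of $\Gamma_d$ are the cosets of the subgroup generated by $F(\End(c))$. Let $d\notin M_D$. Each $(c,g)$ is adjacent to all points of $gT$, and lying in the same component is an invariant relation on $L_d$. So $\Gamma_d$ is connected if $T$ is connecting.

Conversely, let $\Gamma_d$ be connected, so that $T\ne\emptyset$. Given an invariant relation with $T$ in one class, label each point of $L_d$ by its equivalence class, and label $(c,g)$ by the equivalence class containing $gT$. Since $(Fu)T\subseteq T$ for $u\in\End(c)$, adjacent vertices have equal labels. So the relation is total.
\end{proof}

It follows that every frame is initial, and that the image of every initial functor contains $I_D$. Also, a finite submonoid of a group is a subgroup. So if $F$ is initial, $C$ is finite, and $c$ is the only object over a minimum $m$, then $\End(c)\to G_m$ is surjective.

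\subsection{Counting Morphisms}
In this subsection $D$ has finite type, and we write $\Lambda=\sum_{d\in E_D}(1+\tau_d)$.

\begin{lemma}\label{Lem:Upper}
If $S\subseteq M_D$ and $\Phi(S)<\infty$, there is an initial functor to $D$ whose source has $|I_D|+|S|$ objects and $\Lambda+\Phi(S)$ morphisms. Each initial scaffold has $\Lambda+\Phi(\emptyset)$ morphisms, where $\infty$ means infinitely many.
\end{lemma}

\begin{proof}
For each slot $\sigma$ choose an admissible morphism $f_\sigma$. Choose it with source in $S$ if possible, and otherwise choose it to attain $w(\sigma)$. Make the same choice for all free slots at a given object $d$.

By Lemma~\ref{Lem:Connecting}, $L_d$ has a connecting set of size $\tau_d$ consisting of one point in each orbit together with further points in any one prescribed orbit. Prescribe the orbit of the class chosen for the free slots, if there are any. Composing $f_\sigma\colon m\to d$ with an element of $G_d$ changes neither $m$ nor $|f_\sigma G_m|$. So we may assume that the classes $[f_\sigma]$ are exactly the points of this connecting set.

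The $f_\sigma$ now define a frame. Double each $m\in S$, using Lemma~\ref{Lem:Doubling}. Each slot served by $S$ then contributes one morphism, and each other slot contributes $1+w(\sigma)$. The total is $\Lambda+\Phi(S)$.

In any frame, $T_d$ meets every orbit and has at least $\tau_d$ points. So at least $1+\sum_{\sigma\text{ at }d}(1+w(\sigma))$ morphisms have target $d$. The construction with $S=\emptyset$ attains this bound for every $d$, which proves the last assertion.
\end{proof}

Now let $F\colon C\to D$ be initial with $C$ finite. Let $v_d$ be the number of objects over $d$. Call $d$ \emph{crowded} if $v_d\ge2$, or if $v_d=1$ and $d\notin I_D$. For each crowded $d$ choose a minimum $m(d)\le d$, and let $S_F$ be the set of chosen minima.

A \emph{link at $d$} is a pair $(c,[F\kappa])$, where $\kappa\colon c_0\to c$, the object $c$ lies over $d$, and $c_0$ does not. We say that $\kappa$ \emph{realizes} this link.

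\begin{lemma}\label{Lem:Link}
Let $(c,x)$ be a link at $d\in E_D$, and suppose that $S_F$ does not serve the orbit $O$ of $x$. Then the images of the morphisms realizing $(c,x)$ include a set $fG_m$, with $m\in M_D$ and $[f]=x$. In particular, there are at least $1+w(O)$ such morphisms.
\end{lemma}

\begin{proof}
Among the morphisms $\kappa\colon c_0\to c$ realizing the link, choose one for which $d_0=Fc_0$ is minimal. If $d_0$ were crowded, a composite $m(d_0)\to d_0\to d$ would have class $x$, and $S_F$ would serve $O$. So $c_0$ is the only object over $d_0$. If $d_0\notin M_D$, Lemma~\ref{Lem:Local}\,(iii) gives a morphism $c_1\to c_0$ with $Fc_1<d_0$. Its composite with $\kappa$ realizes the same link, a contradiction. So $d_0$ is a minimum $m$, and $\End(c_0)\to G_m$ is surjective. The morphisms $\kappa u$ with $u\in\End(c_0)$ realize the link, and their images form $(F\kappa)G_m$.
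\end{proof}

\begin{lemma}\label{Lem:Lower}
$|\hom C|\ge\Lambda+\Phi(S_F)$.
\end{lemma}

\begin{proof}
Let $n_d$ be the number of morphisms of $C$ with target over $d$, and let $a_d$ be the number of non-identity morphisms between objects over $d$. Let $X$ be the number of crowded objects that are not minima.

First consider a minimum $m$. If $m$ is crowded, then $m\in S_F$, and Lemma~\ref{Lem:Graph}\,(ii) applied to $\Gamma_m$ gives
\[n_m=v_m+a_m\ge\rank G_m+2v_m-1\ge\rank G_m+3.\]
Otherwise $n_m\ge|G_m|\ge\rank G_m+1$. At most $X$ members of $S_F$ are not crowded, so
\begin{equation}\label{Eq:Minima}
2X+\sum_{m\in M_D}n_m\ \ge\ \sum_{m\in S_F}(\rank G_m+3)+\sum_{m\in M_D\setminus S_F}|G_m|.
\end{equation}

Next let $d\notin M_D$, and let $\ell_d$ be the number of links at $d$. Morphisms realizing the same link give parallel edges of $\Gamma_d$. So Lemma~\ref{Lem:Graph}\,(i) yields $\tau_d\le a_d+\ell_d-v_d+1$, that is,
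\begin{equation}\label{Eq:Links}
v_d+a_d+\ell_d\ge\tau_d+2v_d-1.
\end{equation}
If $d\notin I_D$ is crowded, this gives $n_d\ge2$. If $d\in E_D$, the right side is at least $1+\tau_d$, and at least $3+\tau_d$ when $d$ is crowded.

For $d\in E_D$, we claim that
\begin{equation}\label{Eq:Waste}
n_d\ \ge\ v_d+a_d+\ell_d+\sum_{\substack{\sigma\text{ at }d\\ \text{not served by }S_F}}w(\sigma).
\end{equation}
The term $\ell_d$ counts one realizing morphism for each link. Since $\Gamma_d$ is connected, each orbit $O\subseteq L_d$ contains the class of some link. If $O$ is not served, Lemma~\ref{Lem:Link} provides $w(O)$ further morphisms realizing that link. This accounts for the orbit slots.

Suppose that there are unserved free slots at $d$. Then no member of $S_F$ lies below $d$, so $d$ is not crowded and no orbit of $L_d$ is served. By Lemma~\ref{Lem:Local}\,(iii), there are at least $\tau_d$ links at $d$. So we can assign distinct links, not used above, to the free slots. The waste of a free slot is at most that of any orbit at $d$, and Lemma~\ref{Lem:Link} again provides the required morphisms. This proves \eqref{Eq:Waste}.

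Summing over all $d\notin M_D$ and using \eqref{Eq:Links} gives
\[\sum_{d\notin M_D}n_d\ \ge\ 2X+\Lambda+\sum_{\sigma\text{ not served by }S_F}w(\sigma).\]
Together with \eqref{Eq:Minima}, this proves the lemma.
\end{proof}

\subsection{Completion of the Proof}

\ThmEI*

\begin{proof}
(i) By well-foundedness, each $x\in L_d$ is the class of a morphism from a minimum. So frames exist, for instance with $T_d=L_d$. The choices at different essential objects are independent, so initial scaffolds exist. The rest of (i) was noted after Lemma~\ref{Lem:Local}.

(ii) If some initial functor has finite source, then $D$ has finite type by Lemmas~\ref{Lem:Local} and~\ref{Lem:Graph}. So $\mu=\mu(D)$ is infinite. Take an initial functor whose source has $\mu$ morphisms. The subcategory generated by its image has at most $\mu$ morphisms, and it is initial by Lemma~\ref{Lem:Basic}\,(i). Lemma~\ref{Lem:Local} applied to this subcategory shows that $|I_D|$, the $|G_m|$ with $m\in M_D$, and the $\tau_d$ with $d\in E_D$ are all at most $\mu$. So some frame, and hence every initial scaffold, has at most $\mu$ morphisms.

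(iii) The set $M_D$ serves every slot, so $\Phi(M_D)<\infty$. The formula follows from Lemmas~\ref{Lem:Upper} and~\ref{Lem:Lower}.

(iv) Let $F$ be a minimal initial functor. Its source is finite by (iii), so it is an embedding, and by (i) its image has object set $I_D$. Thus $S_F=\emptyset$. By Lemmas~\ref{Lem:Local}\,(iii) and~\ref{Lem:Link}, the image contains a frame. Frames are initial, so by minimality the image is a frame with as few morphisms as possible, that is, an initial scaffold.

By (i), (iii), and Lemma~\ref{Lem:Upper}, the inclusion of an initial scaffold is minimal if and only if $\Phi(\emptyset)=\min\Phi$. It remains to compare this condition with the stated inequalities. Each of the two implies that all $G_m$ are finite, so we may assume this. Then
\[\Phi(\emptyset)-\Phi(S)=\sum_{m\in S}(|G_m|-\rank G_m-3)+\sum_{\sigma\text{ served by }S}w(\sigma).\]
The inequality at $m$ says that this is non-positive for $S=\{m\}$. Since wastes are non-negative, the value for a general $S$ is at most the sum of the values for its members. So the two conditions are equivalent.
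\end{proof}

\section{Proofs of Results on Computation}\label{Sec:Complexity}

\subsection{Algorithm for EI-Categories}
\begin{proof}[Proof of Corollary~\ref{Cor:Algorithm}]
The $G_d$-sets $L_d$ are found by graph search. By Lemma~\ref{Lem:Connecting}, a smallest connecting set comes from orbit representatives and as few elements of $G_d$ as possible, such that these elements and the stabilizers of the representatives generate $G_d$. A strictly increasing chain of subgroups has at most $\log_2g$ steps. So some $\log_2g$ or fewer of these elements and stabilizers already generate.

It therefore suffices to test the subsets of $L_d\sqcup G_d$ of size at most $\log_2g$ that have at most one point in each orbit of $L_d$, and to choose the remaining representatives arbitrarily. The ranks of the $G_m$ are found in the same way. After this, the construction of Lemma~\ref{Lem:Upper} with $S=\emptyset$ and the test of Theorem~\ref{Thm:EI}\,(iv) take polynomial time.
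\end{proof}

\subsection{Categories of Labelled Trees}
Let $U$ be a non-empty finite set. Let $\T$ be a finite family of disjoint finite trees, each with at least one edge. Suppose that the edges of each tree are oriented and labelled by distinct elements of $U$. A subfamily \emph{covers} $U$ if every label occurs in it. Assume that $\T$ covers $U$, and let $\cov\T$ be the least size of a covering subfamily.

If $u$ occurs in a tree $t$, then deleting the $u$-edge divides $t$ into a tail side and a head side. If $u$ occurs in both $t$ and $t'$, let $p_u\colon t\to t'$ be the map of vertex sets that sends these two sides of $t$ to the tail and the head of the $u$-edge of $t'$.

Define a category of sets $D(\T)$. Its objects are a one-point set $s$ and the vertex sets of the trees. Its morphisms are the identities, the maps $p_u$, and all constant maps whose target is a tree. These are closed under composition, since $p_up_u=p_u$, and $p_{u'}p_u$ is constant for $u'\ne u$. Every endomorphism is idempotent, and $D(\T)$ can be built in polynomial time. No tree maps to $s$, so every initial functor into $D(\T)$ has an object over $s$.

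\begin{lemma}\label{Lem:Separate}
Let $F\colon C\to D(\T)$ be initial, and choose a point $z_c\in Fc$ for each object $c$. For every $u\in U$ there is a morphism $\kappa\colon c\to c'$ such that $u$ occurs in $Fc'$, and the $u$-edge of $Fc'$ separates $(F\kappa)(z_c)$ from $z_{c'}$.
\end{lemma}

\begin{proof}
Let $d$ be a tree in which $u$ occurs. Colour each object $(c,\gamma)$ of $(F\dn d)$ by the side of the $u$-edge containing $\gamma(z_c)$. An object over $s$ gives rise to both colours, so some morphism $(c,\gamma\circ F\kappa)\to(c',\gamma)$ has ends of different colours. The image of $\gamma$ then meets both sides, so $\gamma$ is $p_u$ or the identity. In either case $u$ occurs in $Fc'$ and $\gamma$ preserves sides, so $\kappa$ is as required.
\end{proof}

\begin{lemma}\label{Lem:Trees}
Let $D=D(\T)$.
\begin{itemize}
\item[(i)] If $t_1,\dots,t_k$ cover $U$, then the objects $s,t_1,\dots,t_k$ and the maps from $s$ to the leaves of the $t_i$ define an initial subcategory. If the $t_i$ are paths, it has $3k+1$ morphisms.
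\item[(ii)] The trees in the image of an initial functor cover $U$. Moreover, $\nu(D)=\cov\T+1$ and $\mu(D)\ge3\cov\T+1$.
\item[(iii)] Let $F\colon C\to D$ be initial and $U'\subseteq U$. If every tree in the image of $F$ that has a label in $U'$ is a star, then $|\hom C|\ge|U'|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The comma category over $s$ is a point. In the comma category over a tree $d$, every object is connected to some $(s,z)$ with $z$ a vertex of $d$. Given the $u$-edge of $d$, choose $t_i$ containing $u$. The map $p_u\colon t_i\to d$ sends the leaves of $t_i$ onto the two ends of this edge, so these ends are connected through $(t_i,p_u)$. As the tree $d$ is connected, so is the comma category.

(ii) The first assertion follows from Lemma~\ref{Lem:Separate}, and with (i) it gives $\nu(D)$. Let $F\colon C\to D$ be initial with $|\hom C|=\mu(D)$. By Theorem~\ref{Thm:Sources}, $C$ is an abstract scaffold. Call an object \emph{light} if it is the target of at most two morphisms. By (S3), a light object $c$ is a base. So it receives only its identity and at most one other endomorphism. The image of that endomorphism is idempotent, and we choose $z_c$ to be one of its fixed points. Choose the other points $z_c$ arbitrarily.

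The object $c'$ in Lemma~\ref{Lem:Separate} is then never light. So at least $\cov\T$ objects over trees are each the target of three or more morphisms. An object over $s$ contributes one more.

(iii) Let $z_c$ be a centre of $Fc$ whenever $Fc$ is a star. For $u\in U'$, Lemma~\ref{Lem:Separate} gives $\kappa\colon c\to c'$ such that the edge joining $z_{c'}$ to $(F\kappa)(z_c)$ has label $u$. Distinct labels thus give distinct morphisms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Tradeoff}]
Let $l=k(6k+1)+1$ and $U=\{1,\dots,2k\}\times\{1,\dots,l\}$. Let $\T$ consist of a star with label set $U$ and, for each $i$, a path with label set $\{i\}\times\{1,\dots,l\}$. For $D=D(\T)$, Lemma~\ref{Lem:Trees} gives $\nu(D)=2$ and $\mu(D)\le6k+1$. An initial functor whose source has at most $2k$ objects misses one of the paths. By Lemma~\ref{Lem:Trees}\,(iii), applied to the labels of that path, its source has at least $l>k\mu(D)$ morphisms.
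\end{proof}

\subsection{Hardness and Approximation}
A \emph{set cover instance} is a non-empty finite set together with a covering family of non-empty subsets. Its \emph{optimum} is the least size of a covering subfamily. We use two published results.
\begin{itemize}
\item Deciding whether the vertex cover number of one graph is at most that of another is $\Theta_2^p$-complete \cite{SV}. After adding a disjoint edge to both graphs, this is a special case of comparing the optima of two set cover instances.
\item For every $\delta>0$, it is NP-hard to approximate the optimum of a set cover instance of size $n$ within a factor $(1-\delta)\ln n$ \cite{DS}.
\end{itemize}

\ThmComplexity*

\begin{proof}
Initiality can be checked in polynomial time. Each of $\nu(D)$ and $\mu(D)$ is attained by a source with at most $N$ morphisms; for $\nu(D)$ this follows from Lemma~\ref{Lem:Basic}\,(i). So the problem in (ii) lies in coNP. For $i,j\le N$, the existence of an initial functor with at most $i$ objects and at most $j$ morphisms is an NP question. The answers to these $N^2$ questions decide the problem in (i), so it lies in $\Theta_2^p$.

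For hardness in (i), take set cover instances $(U_1,\mathcal A)$ and $(U_2,\mathcal B)$ with optima $\alpha$ and $\beta$. Put $K=\{1,\dots,5\}$ and $U=U_1\times U_2\times K$. Let $\T$ consist of a path with label set $A\times U_2\times K$ for each $A\in\mathcal A$, and a star with label set $U_1\times B\times K$ for each $B\in\mathcal B$. A subfamily covers $U$ if and only if its sets $A$ cover $U_1$ or its sets $B$ cover $U_2$. Hence $\cov\T=\min(\alpha,\beta)$. Put $D=D(\T)$.

If $\alpha\le\beta$, a cover by $\alpha$ paths gives a minimal initial functor, by Lemma~\ref{Lem:Trees}\,(i) and (ii). If $\alpha>\beta$, consider an initial functor $C\to D$ with $\nu(D)=\beta+1$ objects. The trees in its image form a cover of size at most $\beta$, so they are all stars. By Lemma~\ref{Lem:Trees}\,(iii) and (i),
\[|\hom C|\ge|U|\ge5\alpha>3\alpha+1\ge\mu(D).\]
Thus $D$ has a minimal initial functor if and only if $\alpha\le\beta$.

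For hardness in (ii), take an instance $(U_1,\mathcal A)$ and an integer $k\le|U_1|$. Use the same construction, with $\mathcal B$ the singletons of a set of size $k+1$, but make every tree a path. By Lemma~\ref{Lem:Trees}, the initial subcategory given by the $k+1$ paths from $\mathcal B$ is minimal if and only if $\alpha>k$. This condition is coNP-hard.

For (iii), let $\T$ consist of one path for each set of an instance of size $n$ with optimum $\alpha$. Then $\nu(D(\T))=\alpha+1$ and $\mu(D(\T))=3\alpha+1$, while $\log N=O(\log n)$. So (iii) follows from \cite{DS}.

For (iv), the category $\bar D$ has polynomial size, so the at most $N$ critical idempotents can be found in polynomial time. By Theorem~\ref{Thm:Objects}, the greedy set cover algorithm finds an initial full subcategory with $O(\nu(D)\log N)$ objects.

For morphisms, let $B$ be a basic set of $D$, and let $W(d)$ be the set of morphisms from members of $B$ to $d$. A \emph{pair} is an element $(f,f')$ of some $W(t)\times W(t)$. Given a set $\Pi$ of pairs, let $C_\Pi$ have object set $B\sqcup\Pi$, with two non-identity morphisms into each pair $(f,f')$, one from the source of $f$ and one from that of $f'$. Sending these to $f$ and $f'$ defines a functor $C_\Pi\to D$. It is initial if and only if, for each $d$, the graph on $W(d)$ with edges
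\[\{\gamma f,\gamma f'\},\qquad(f,f')\in\Pi\text{ with target }t,\quad\gamma\colon t\to d,\]
is connected. Let $\psi(\Pi)$ be the total number of components of these graphs, minus $|\Ob D|$. Thus $0\le\psi(\Pi)\le N$, and we want $\psi(\Pi)=0$.

Put $\mu=\mu(D)$. We claim that $|B|\le\mu$, and that $\psi(\Pi^*)=0$ for some set $\Pi^*$ of at most $\mu$ pairs. Let $F\colon C\to D$ be initial with $\mu$ morphisms, and choose $z_c\in W(Fc)$ for each $c$. Put $(F\kappa\circ z_c,z_{c'})$ in $\Pi^*$ for each non-identity $\kappa\colon c\to c'$. For each $b\in B$, choose $(c_b,\gamma_b)$ in $(F\dn b)$ and also include $(1_b,\gamma_bz_{c_b})$. The pairs of the first kind connect all $\gamma z_c$ with $(c,\gamma)$ in $(F\dn d)$. Those of the second kind join every element of $W(d)$ to one of these. The objects $Fc_b$ lie in distinct minimal classes of $D$, so $|B|\le|\Ob C|$, and the claim follows.

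Start from $\Pi=\emptyset$ and repeatedly add the pair that lowers $\psi$ most. Adding several sets of edges to a graph lowers the number of components by at most the sum of what they achieve separately. So at each step some pair of $\Pi^*$ lowers $\psi$ by at least $\psi/\mu$. After at most $1+\mu\ln N$ steps we reach $\psi=0$, and then $C_\Pi$ has $|B|+3|\Pi|=O(\mu\log N)$ morphisms.
\end{proof}

\begin{remark}
The set $\Pi$ depends only on $D$. Once it is known, the limit of any $D$-indexed diagram of vector spaces of dimension at most $r$ is the kernel of a matrix with $O(r\mu(D)\log N)$ rows and at most $r|B|$ columns.
\end{remark}

\section{Questions for Future Work}\label{Sec:Future}

The algorithm of Corollary~\ref{Cor:Algorithm} is polynomial for automorphism groups of bounded order, but only quasi-polynomial in general. We do not know whether polynomial time suffices for all finite EI-categories. The obstacle is to find the least number of elements that generate a finite group together with suitably chosen conjugates of given subgroups. When no subgroups are given, this can be done in polynomial time, by a theorem of Lucchini and Thakkar \cite{LT}. It would also be useful to know which chain conditions on an infinite category suffice for Theorem~\ref{Thm:Objects}, and whether Theorem~\ref{Thm:Complexity}\,(i) already holds for monoids.

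\end{document}
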